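\documentclass[a4paper,11pt,english]{smfart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}
\usepackage{smfthm}
\theoremstyle{plain}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\W}{\mathcal{W}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\om}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\title[Random data for the cubic NLS]{A short proof of almost sure well-posedness for the cubic Schr\"odinger equation with quadratic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frontmatter

\begin{abstract}
We give a short proof of L. Thomann's theorem on the cubic Schr\"odinger equation with a potential of quadratic growth and random supercritical data. In dimension $d\geq 3$, an integration by parts replaces the Koch--Tataru eigenfunction bounds, and a single trilinear estimate closes the argument. The gain below the critical index becomes $\frac14$ instead of $\frac1{d+3}$. In dimensions $1$ and $2$ the same scheme gives $\frac1{d+3}$ derivatives below $L^{2}$, provided that $|\nabla V|\gtrsim |x|$ at infinity.\\
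In the appendices we prove the eigenfunction bound used in these two dimensions, and we show that the condition on $\nabla V$, which is missing from the original statement, cannot be dropped.
\end{abstract}

\begin{altabstract}
On donne une preuve courte du th\'eor\`eme de L. Thomann sur l'\'equation de Schr\"odinger cubique avec potentiel \`a croissance quadratique et donn\'ees al\'eatoires surcritiques. En dimension $d\geq 3$, une int\'egration par parties remplace les estimations de Koch--Tataru, et le gain passe de $\frac1{d+3}$ \`a $\frac14$. En dimensions $1$ et $2$, on suppose de plus que $|\nabla V|\gtrsim |x|$ \`a l'infini, et on montre que cette hypoth\`ese ne peut pas \^etre omise.
\end{altabstract}

\subjclass{35Q55; 35R60; 35B65; 35P20}
\keywords{Cubic Schr\"odinger equation, confining potential, random data, Morawetz identity}
\maketitle
\mainmatter

\section{Introduction}

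The subject of this note is the Cauchy problem
\begin{equation}\label{nls}
\left\{
\begin{aligned}
&i\partial_t u+\Delta u-V(x)u=\pm|u|^{2}u,\quad (t,x)\in\R\times\R^{d},\\
&u(0,x)=f(x),
\end{aligned}
\right.
\end{equation}
for the potentials of quadratic growth considered by L. Thomann \cite{T}.

\begin{assumption}\label{A1}
The function $V$ is smooth and nonnegative, $V(x)\sim\jb{x}^{2}$ for $|x|\geq1$, and $|\partial^{\alpha}V(x)|\leq C_{\alpha}\jb{x}^{2-|\alpha|}$ for all $\alpha\in\N^{d}$.
\end{assumption}

The operator $H=-\Delta+V$ is positive and has compact resolvent. We fix any orthonormal basis $(e_n)_{n\geq1}$ of $L^{2}(\R^{d})$ with $He_n=\lambda_n^{2}e_n$, $\lambda_n>0$. The Sobolev spaces attached to $H$ are given by
\[
\|u\|_{\W^{s,q}}=\|\jb{H}^{\frac s2}u\|_{L^{q}(\R^{d})},\qquad \H^{s}=\W^{s,2},\qquad \jb{H}=(1+H^{2})^{\frac12}.
\]

\subsection{Previous deterministic results}
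A pair $(p,q)\in[2,\infty]^{2}$ is called admissible if $\frac2p+\frac dq=\frac d2$ and $(d,p,q)\neq(2,2,\infty)$. We set
\[
X^{s}_{T}=\mathcal{C}\big([0,T];\H^{s}\big)\cap\bigcap_{(p,q)\text{ admissible}}L^{p}\big([0,T];\W^{s,q}\big).
\]
D. Fujiwara \cite{F1,F2} proved that $\|\e^{-itH}\|_{L^{1}\to L^{\infty}}\lesssim|t|^{-d/2}$ for small $|t|$. By the theorem of M. Keel and T. Tao \cite{KeelTao}, this yields the Strichartz estimates: if $I=[t_0,t_1]\subset[0,1]$ and if $(p,q)$, $(\tilde p,\tilde q)$ are admissible, then
\begin{equation}\label{str}
\Big\|\e^{-itH}f+\int_{t_0}^{t}\e^{-i(t-\tau)H}F(\tau)\dd\tau\Big\|_{L^{p}(I;\W^{s,q})}\lesssim\|f\|_{\H^{s}}+\|F\|_{L^{\tilde p'}(I;\W^{s,\tilde q'})},
\end{equation}
and the function on the left is continuous with values in $\H^{s}$. As a consequence, \eqref{nls} is locally well-posed in $\H^{s}$ when $s\geq0$ and $s>\frac d2-1$. It is ill-posed for $0<s<\frac d2-1$, a range which is nonempty exactly when $d\geq3$. References can be found in \cite[Section 1.1]{T}.

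\subsection{Randomisation of the initial condition}

\begin{assumption}\label{A2}
The $(g_n)_{n\geq1}$ are independent random variables on a probability space $(\Omega,\mathcal{F},{\bf p})$. Either they are all uniform on $\{-1,1\}$, or they are all standard complex Gaussians.
\end{assumption}

Following N. Burq and N. Tzvetkov \cite{BT}, we associate with $f=\sum\alpha_ne_n\in\H^{\s}$ the random series and its linear evolution
\begin{equation}\label{rando}
f^{\om}=\sum_{n\geq1}\alpha_ng_n(\om)e_n,\qquad z(t)=\e^{-itH}f^{\om}.
\end{equation}
The main theorem of \cite[Section 1.3.1]{T} states that if $\s>\frac d2-1-\frac1{d+3}$, then for some $s>\frac d2-1$ the problem \eqref{nls} with datum $f^{\om}$ has a unique solution in $z+X^{s}_{T}$, outside an event of probability at most $C\e^{-c/T^{\delta}}$. The gain of $\frac1{d+3}$ derivatives comes from the $L^{q}$ eigenfunction bounds of H. Koch and D. Tataru \cite{KT}. In the proof, one writes $u=z+v$ and estimates $v^{3}$, $zv^{2}$, $z^{2}v$ and $z^{3}$ separately, with different exponents according to the dimension.

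Later works gain more derivatives in more special situations. For $V=|x|^{2}$, N. Burq, L. Thomann and N. Tzvetkov \cite{BTT} treat $d=1$, and Y. Deng \cite{Deng} treats radial data for $d=2$. A. Poiret, D. Robert and L. Thomann \cite{PRT} reach $L^{2}$ under an equidistribution condition on the $|\alpha_n|$ in each eigenspace. N. Burq, A. Poiret and L. Thomann \cite{BPT} gain half a derivative for $d=3$ in the tensor Hermite basis, by means of bilinear estimates and Bourgain spaces. For an arbitrary basis, \cite{Poiret,BPT} use the smoothing effect, with nonlinearities of degree at least $5$ and data in $\H^{(d-1)/2}$. None of these statements contains the theorem of \cite{T}, and we know of no other proof of it.

\subsection{The main results}
By a solution in $z+X^{s}_{T}$ we mean a function $u=z+v\in L^{3}_{\rm loc}$, with $v\in X^{s}_{T}$ and $v(0)=0$, which satisfies the equation in the sense of distributions. When $s\geq0$ and $|u|^{2}u$ lies in a dual Strichartz space, this is equivalent to the Duhamel formula, as one sees by testing against the $e_n$.

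\subsubsection{The equation in dimension $d\geq3$}

\begin{theo}\label{thm1}
Let $d\geq3$, and let Assumptions \ref{A1} and \ref{A2} hold. Let $\s>\frac d2-1-\frac14$ and $s=\s+\frac12$. There are $C,c,\delta>0$ such that for all $f\in\H^{\s}$ and $0<T\leq1$ one can find an event $\Omega_T$ with
\[
{\bf p}(\Omega_T)\geq1-C\exp\big(-c\,T^{-\delta}\|f\|_{\H^{\s}}^{-2}\big),
\]
on which \eqref{nls} with datum $f^{\om}$ has a unique solution in $\e^{-itH}f^{\om}+X^{s}_{T}$. In particular, for almost every $\om$ this holds for some $T=T_{\om}>0$.
\end{theo}

Since $\frac14>\frac1{d+3}$ and $s>\frac d2-1$, this contains the theorem of \cite{T} for $d\geq3$.

The idea of the proof is as follows. The Morawetz identity shows that $e_n$ has mass $O(R/\lambda_n)$ in the ball of radius $R$. Thus $z$ gains half a derivative, at the cost of a weight $\jb{x}^{1/2}$. In a cubic term only one factor carries the derivatives. Each of the other two absorbs a weight $\jb{x}^{1/4}$, which costs a quarter of a derivative. We put this information in one norm, finite both for $z$ and for the elements of $X^{s}_{T}$, so that the nonlinearity never has to be expanded.

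\begin{rema}
The bound on the mass is a stationary form of the local smoothing effect, see \cite{YZ,RZ}. This relation is the subject of the appendix of \cite{T}, where it is not applied to the Cauchy problem. The use of local smoothing for random data, with the weight moved onto the other factors, comes from \cite{BTT,Poiret,BPT}. Our observation is that, applied to each eigenfunction before the randomisation, it settles the cubic equation with no other eigenfunction bound than the one contained in \eqref{str}.
\end{rema}

\begin{rema}
The proofs allow a bounded function of $t$ in front of the nonlinearity. This is what is needed to pass from $V=|x|^{2}$ to $V=0$ by the lens transform, as in \cite[Section 6]{T}. We do not consider the separate result of \cite{T} on nonlinearities of degree at least $9$ on the line.
\end{rema}

\subsubsection{The equation in dimensions $1$ and $2$}
Here the data may lie below $L^{2}$, and the statement of \cite{T} has to be corrected.

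\begin{prop}\label{counter}
Let $d\in\{1,2\}$. There are a potential satisfying Assumption \ref{A1} and $f\in\bigcap_{\s<0}\H^{\s}$ such that, almost surely, \eqref{nls} with datum $f^{\om}$ has no solution in $z+X^{s}_{T}$ for any $s\geq0$ and $T>0$.
\end{prop}

The reason is that Assumption \ref{A1} allows wells at infinity, in which eigenfunctions concentrate. The bounds of \cite[Section 4]{KT} are proved under the hypothesis $|\nabla V|\sim|x|$, which is omitted in \cite{T}. We restore it in the following form, which is satisfied by $V=|x|^{2}$.

\begin{assumption}\label{A3}
There is $c>0$ such that $|\nabla V(x)|\geq c|x|$ for large $|x|$.
\end{assumption}

\begin{theo}\label{thm2}
Let $d\in\{1,2\}$, and let Assumptions \ref{A1}, \ref{A2} and \ref{A3} hold. Then the conclusion of Theorem \ref{thm1} holds for all $\s>-\frac1{d+3}$ and $0<s<\s+\frac1{d+3}$.
\end{theo}

\begin{rema}\label{rem1d}
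For $d=2$ this is the range stated in \cite{T}. For $d=1$ the formula printed there reads $\s>-\frac34$, but the proof \cite[Section 4.3]{T} takes place in $X^{0}_{T}$ and requires $\s>-\frac14$. This is the range which we recover; we do not prove the printed statement for $-\frac34<\s\leq-\frac14$. For $s<0$ the cubic term is not defined on $X^{s}_{T}$, and with $s\geq0$ the printed range is too large even for $V=x^{2}$, see Remark \ref{remB}.
\end{rema}

\subsection{Notations and plan of the paper}

\begin{enonce*}{Notations}
We write $a\lesssim b$ for $a\leq Cb$, and $a\sim b$ for $a\lesssim b\lesssim a$. The constants may depend on $d$, $V$ and the exponents, but not on $n$, on the dyadic parameters, or on the interval $I\subset[0,1]$. We abbreviate $L^{p}(I;B)$ to $L^{p}_{I}B$, and $p'$ is the exponent conjugate to $p$.
\end{enonce*}

In Section \ref{sec2} we reduce both theorems to the choice of a norm with three properties. Section \ref{sec3} collects standard facts on Sobolev spaces. Theorem \ref{thm1} is proved in Section \ref{sec4}, and Theorem \ref{thm2} in Section \ref{sec5}. The latter uses the eigenfunction bound which \cite{T} quotes from \cite{KT}; Appendix \ref{appA} gives a direct proof of it. Appendix \ref{appB} contains the proof of Proposition \ref{counter}. The appendices play no role when $d\geq3$.

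\section{Stochastic estimates}\label{sec2}

The probabilistic input is Khinchin's inequality (see for instance \cite{BT}): there is an absolute constant $C$ such that
\begin{equation}\label{khin}
\Big\|\sum_n c_ng_n\Big\|_{L^{r}(\Omega)}\leq C\sqrt r\,\Big(\sum_n|c_n|^{2}\Big)^{\frac12},\qquad r\geq2.
\end{equation}
We work in Banach spaces $Y(I)\subset L^{3}_{\rm loc}(I\times\R^{d})$ defined by a norm
\begin{equation}\label{Y}
\|u\|_{Y(I)}=\sum_j\|A_ju\|_{L^{p_j}_{I}L^{q_j}},\qquad 2\leq p_j,q_j\leq M<\infty,
\end{equation}
where the $A_j$ are at most countably many continuous linear operators on $\mathcal{S}'(\R^{d})$. The next statement combines the large deviation argument of \cite{BT} with the usual fixed point for a small linear evolution \cite{CW}.

\begin{prop}\label{red}
Let $\s\in\R$ and $s\geq0$. Assume that, uniformly in $I\subset[0,1]$,
\begin{itemize}
\item[(a)] $\sum_j\sup_n\lambda_n^{-\s}\|A_je_n\|_{L^{q_j}}<\infty$;
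\item[(b)] $\|u\|_{Y(I)}\lesssim\sum\|u\|_{L^{p}_{I}\W^{s,q}}$, where the sum is over finitely many admissible pairs;
\item[(c)] $\|u_1\overline{u_2}u_3\|_{L^{\tilde p'}_{I}\W^{s,\tilde q'}}\lesssim\prod_{i=1}^{3}\|u_i\|_{Y(I)}$ for some admissible pair $(\tilde p,\tilde q)$.
\end{itemize}
Then the conclusion of Theorem \ref{thm1} holds for $\s$ and $s$, with $\delta=2/M$.
\end{prop}

\begin{proof}
Write $Y=Y([0,T])$ and
\[
\mathcal{D}(u_1,u_2,u_3)=\mp i\int_0^{t}\e^{-i(t-\tau)H}(u_1\overline{u_2}u_3)(\tau)\dd\tau.
\]
By (c) and \eqref{str}, $\mathcal{D}$ maps $Y^{3}$ into $X^{s}_{T}$. By (b), it is bounded from $Y^{3}$ to $Y$, with a constant $C_0$ independent of $T$. Put $\eta=(24C_0)^{-1/2}$ and $\Omega_T=\{f^{\om}\in\H^{\s},\ \|z\|_{Y}\leq\eta\}$.

$\bullet$ \emph{Existence.} On $\Omega_T$, the map $u\mapsto z+\mathcal{D}(u,u,u)$ preserves the closed ball of radius $2\eta$ in $Y$ and is $\frac12$-Lipschitz there. Its fixed point is a solution in $z+X^{s}_{T}$.

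$\bullet$ \emph{Uniqueness.} Two solutions $u,\tilde u\in z+X^{s}_{T}$ belong to $Y$ by (b). Let $[0,t_0]$ be the largest interval on which they agree. If $t_0<T$, then on $I=[t_0,t_0+h]$
\[
\|u-\tilde u\|_{Y(I)}\lesssim\big(\|u\|_{Y(I)}^{2}+\|\tilde u\|_{Y(I)}^{2}\big)\|u-\tilde u\|_{Y(I)}.
\]
The bracket tends to $0$ with $h$, by dominated convergence. So $u=\tilde u$ on $I$ for small $h$, which is a contradiction.

$\bullet$ \emph{Probability.} Let $r\geq M$. Minkowski's inequality and \eqref{khin} give
\[
\|A_jz\|_{L^{r}(\Omega;L^{p_j}_{[0,T]}L^{q_j})}\leq C\sqrt r\,T^{\frac1{p_j}}\Big(\sum_n|\alpha_n|^{2}\|A_je_n\|_{L^{q_j}}^{2}\Big)^{\frac12}.
\]
We sum over $j$ and use (a), to get $\|z\|_{L^{r}(\Omega;Y)}\leq\kappa\sqrt r$ with $\kappa=C_1T^{1/M}\|f\|_{\H^{\s}}$ and $C_1$ independent of $r$. Take $r=(\eta/\e\kappa)^{2}$. If $r\geq M$, Markov's inequality gives ${\bf p}(\Omega_T^{c})\leq\e^{-r}$. Hence ${\bf p}(\Omega_T^{c})\leq\e^{M-r}$ in all cases, which is the required bound. It follows that $\bigcup_{m\geq1}\Omega_{1/m}$ has probability $1$.
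\end{proof}

\section{Deterministic estimates in the spaces $\W^{s,q}$}\label{sec3}

For $s\geq0$ and $1<q<\infty$ we have the standard equivalence of norms
\begin{equation}\label{equiv}
\|u\|_{\W^{s,q}}\sim\|J^{s}u\|_{L^{q}}+\|\jb{x}^{s}u\|_{L^{q}},\qquad J=(1-\Delta)^{\frac12},
\end{equation}
see \cite[Lemma 2.4]{YZ}. (That paper deals with superquadratic potentials. The equivalence expresses that $\jb{H}^{s/2}$ is an elliptic pseudodifferential operator with weight $(1+|x|+|\xi|)^{s}$, which also holds in the quadratic case \cite[Section 4.3]{NR}. It is used in this form in \cite{T,PRT}.)

In particular the spaces $\H^{s}$ are those of the harmonic oscillator. Thus $x_j$ and $\partial_j$ map $\H^{s+1}$ to $\H^{s}$, the $e_n$ are Schwartz functions, and multiplication by a function which is bounded with all its derivatives is continuous on $\H^{s}$.

\begin{lemm}[Sobolev embedding and product rule]
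Let $q,m,r\in(1,\infty)$ and $b,s\geq0$. Then
\begin{align}
\|\jb{x}^{b}u\|_{L^{m}}&\lesssim\|u\|_{\W^{s,q}}&&\text{if } q\leq m\text{ and } s\geq b+\tfrac dq-\tfrac dm,\label{sob}\\
\|u_1u_2u_3\|_{\W^{s,r}}&\lesssim\sum_{i=1}^{3}\|u_i\|_{\W^{s,q}}\prod_{j\neq i}\|u_j\|_{L^{m}}&&\text{if }\tfrac1r=\tfrac1q+\tfrac2m.\label{prod}
\end{align}
\end{lemm}

\begin{proof}
For \eqref{sob}, apply the usual Sobolev inequality to $\jb{H}^{b/2}u$ and use \eqref{equiv}. For \eqref{prod}, the weighted part of the norm \eqref{equiv} is bounded by H\"older's inequality. The other part is bounded by two applications of the Kato--Ponce inequality \cite{GO},
\[
\|J^{s}(uv)\|_{L^{r}}\lesssim\|J^{s}u\|_{L^{q_1}}\|v\|_{L^{m_1}}+\|u\|_{L^{m_2}}\|J^{s}v\|_{L^{q_2}},
\]
valid for exponents in $(1,\infty)$ with $\frac1r=\frac1{q_i}+\frac1{m_i}$.
\end{proof}

Since $H$ is real, all these norms are invariant under complex conjugation.

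\section{Proof of Theorem \ref{thm1}}\label{sec4}

For $R\in\{1,2,4,\dots\}$ we fix functions $\chi_R\geq0$, supported in $\{R/2\leq\jb{x}\leq2R\}$, with derivatives of each order bounded uniformly in $R$, and such that
\[
\sum_R\chi_R^{3}=1.
\]
They are obtained by dividing a dyadic partition of unity $(\psi_R)$ by $(\sum\psi_R^{3})^{1/3}$.

\subsection{Local decay of the eigenfunctions}
Let $e$ be a real eigenfunction, $He=\lambda^{2}e$. Let $Z$ be a real vector field and $h$ a real function, both smooth with polynomially bounded derivatives. Multiply the equation by $2Z\cdot\nabla e+(\dv Z)e$, or by $he$, and integrate by parts. This gives the identity of Morawetz type \cite{Mor} and the local energy identity
\begin{align}
2\int\sum_{i,j}\partial_iZ_j\,\partial_ie\,\partial_je&=\int\big(Z\cdot\nabla V+\tfrac12\Delta\dv Z\big)e^{2},\label{mor}\\
\int h|\nabla e|^{2}&=\int\big((\lambda^{2}-V)h+\tfrac12\Delta h\big)e^{2}.\label{ener}
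\end{align}

\begin{lemm}\label{decay}
For every $s\geq0$ we have $\|\chi_Re_n\|_{\H^{s}}\lesssim R^{\frac12}\lambda_n^{s-\frac12}$.
\end{lemm}

\begin{proof}
Taking real and imaginary parts, it suffices to consider a real eigenfunction $e$ with $\|e\|_{L^{2}}=1$. Note that $\lambda\gtrsim1$ and $\int\jb{x}e^{2}\lesssim\|e\|_{\H^{1}}\lesssim\lambda$.

Choose $Z_j=\arctan(x_j/R)$ in \eqref{mor}. The matrix $(\partial_iZ_j)$ is diagonal and positive, with diagonal entries at least $\frac1{5R}$ when $|x|\leq2R$. The right-hand side is $O(\int\jb{x}e^{2})$. Hence
\[
\int_{|x|\leq2R}|\nabla e|^{2}\lesssim R\lambda.
\]
Now take $h=\chi_R^{2}$ in \eqref{ener}. As $V\chi_R^{2}\lesssim R\jb{x}$, we get $\lambda^{2}\|\chi_Re\|_{L^{2}}^{2}\lesssim R\lambda$, which is the case $s=0$.

The commutator $[H,\chi_R]=-2\nabla\chi_R\cdot\nabla-\Delta\chi_R$ maps $\H^{j+1}$ to $\H^{j}$, uniformly in $R$. So for any integer $m\geq1$
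\[
\|H^{m}(\chi_Re)\|_{L^{2}}\leq\lambda^{2m}\|\chi_Re\|_{L^{2}}+\|[H^{m},\chi_R]e\|_{L^{2}}\lesssim R^{\frac12}\lambda^{2m-\frac12}+\lambda^{2m-1}.
\]
This is the case $s=2m$, and the other cases follow by interpolation.
\end{proof}

\subsection{The resolution space}
Let $d\geq3$. Choose $0<\eps<\frac12$ with $\s\geq\frac d2-\frac54+2\eps$, and put
\[
s=\s+\frac12,\qquad b=\frac14+\eps,\qquad\frac2p=\frac12-\eps,\qquad\frac dq=\frac{d-1}2+\eps.
\]
The pair $(p,q)$ is admissible, with $4<p<\infty$ and $2<q<2d$. We define
\begin{equation}\label{defY}
\|u\|_{Y(I)}=\|\jb{x}^{b}u\|_{L^{p}_{I}L^{2d}}+\sum_RR^{-2b}\|\chi_Ru\|_{L^{1/\eps}_{I}\H^{s}}.
\end{equation}
This is a complete norm of the form \eqref{Y}.

\begin{proof}[Proof of Theorem \ref{thm1}]
We check the three conditions of Proposition \ref{red}.

$\bullet$ \emph{Condition} (a). By Lemma \ref{decay}, the sum in \eqref{defY} contributes at most $C\sum_RR^{-2\eps}<\infty$. For the first term, let $q_d=\frac{2d}{d-2}\leq2d$. Since $|\e^{-itH}e_n|=|e_n|$, the estimate \eqref{str} for the pair $(2,q_d)$ gives $\|e_n\|_{L^{q_d}}\lesssim1$, as noticed in \cite[Section 2]{KT}. We have $b+\frac d{q_d}-\frac12=\frac d2-\frac54+\eps\leq\s$, so \eqref{sob} yields
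\[
\|\jb{x}^{b}e_n\|_{L^{2d}}\lesssim\|e_n\|_{\W^{\s,q_d}}\lesssim\lambda_n^{\s}.
\]

$\bullet$ \emph{Condition} (b). We have $b+\frac dq-\frac12=\frac d2-\frac34+2\eps\leq s$. By \eqref{sob} and the uniform boundedness of $\chi_R$ on $\H^{s}$,
\[
\|u\|_{Y(I)}\lesssim\|u\|_{L^{p}_{I}\W^{s,q}}+\|u\|_{L^{\infty}_{I}\H^{s}}.
\]

$\bullet$ \emph{Condition} (c). We take $(\tilde p,\tilde q)=(2,q_d)$ and write
\[
u_1\overline{u_2}u_3=\sum_R(\chi_Ru_1)(\overline{\chi_Ru_2})(\chi_Ru_3).
\]
Apply \eqref{prod} with $\frac1{q_d'}=\frac12+\frac2{2d}$, and H\"older's inequality in time with $\frac12=\eps+\frac2p$. Since $\chi_R\lesssim R^{-b}\jb{x}^{b}$, we obtain
\[
\|u_1\overline{u_2}u_3\|_{L^{2}_{I}\W^{s,q_d'}}\lesssim\sum_{i=1}^{3}\sum_RR^{-2b}\|\chi_Ru_i\|_{L^{1/\eps}_{I}\H^{s}}\prod_{j\neq i}\|\jb{x}^{b}u_j\|_{L^{p}_{I}L^{2d}}.
\]
The right-hand side is at most $3\prod_i\|u_i\|_{Y(I)}$.
\end{proof}

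\section{Proof of Theorem \ref{thm2}}\label{sec5}

Consider the admissible pair $(p_*,q_*)=\big(\frac{2(d+3)}d,\frac{2(d+3)}{d+1}\big)$. We need the following bound of Koch--Tataru type, which is proved in Appendix \ref{appA}.

\begin{prop}\label{eig}
Under Assumptions \ref{A1} and \ref{A3}, $\|e_n\|_{L^{q_*}}\lesssim\lambda_n^{-\frac1{d+3}}\log^{2}(2+\lambda_n)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm2}]
Apply Proposition \ref{red} with $Y(I)=L^{p_*}_{I}\W^{s,q_*}$. Condition (a) follows from Proposition \ref{eig}, because $s<\s+\frac1{d+3}$, and (b) is trivial. By \eqref{prod}, the product maps $Y(I)^{3}$ to $L^{p_*/3}_{I}\W^{s,q_*/3}$. For $d=2$ these exponents are $(\frac53,\frac{10}9)$, dual to the admissible pair $(\frac52,10)$. For $d=1$ the space is contained in $L^{8/7}_{I}\W^{s,4/3}$, whose exponents are dual to $(8,4)$. This gives (c).
\end{proof}

\appendix

\section{Proof of Proposition \ref{eig}}\label{appA}

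The decomposition into layers and the $L^{2}$ bounds of Steps 1 and 2 are those of \cite{KT}. There they are obtained by a Carleman-type argument, and a Morawetz multiplier is mentioned as a possible alternative. We carry out that alternative. In place of the dispersive estimates for pseudodifferential operators used in \cite{KT}, we then integrate by parts once in the kernel of $\e^{-itH}$ and apply the Stein--Tomas argument. For $V=|x|^{2}$, a much finer analysis of such time integrals is made in \cite{JLR}.

We use the theorem of Fujiwara which underlies \eqref{str} (\cite{F1,F2}; see also \cite[Section 2]{Jao}). It says that for $0<t\leq\delta_0$ the kernel of $\e^{-itH}$ is $(4\pi it)^{-d/2}a(t,x,y)\e^{iS(t,x,y)}$, where $a$ and all its derivatives in $x$ are bounded, and where the classical action $S$ satisfies
\begin{equation}\label{HJ}
\partial_tS+|\nabla_xS|^{2}+V(x)=0,\qquad\nabla_x^{2}S=\tfrac1{2t}\,\mathrm{Id}+O(t).
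\end{equation}
The Schr\"odinger equation for the kernel then gives
\begin{equation}\label{transp}
\partial_ta=-2\nabla_xS\cdot\nabla_xa-\big(\Delta_xS-\tfrac d{2t}\big)a+i\Delta_xa=O(1+|\nabla_xS|).
\end{equation}

It suffices to consider a real normalised eigenfunction $e$ with $\lambda$ large. Put $W=\lambda^{2}-V$, $L=H-\lambda^{2}$ and $k_0=K\lambda^{1/3}$, where $K\geq1$ is a large constant.

\smallskip
\noindent\emph{Step 1: the mass near the turning points.} We claim that
\begin{equation}\label{layer}
\int_{W\leq k^{2}}e^{2}\lesssim\frac k\lambda\qquad\text{for all }k\geq k_0.
\end{equation}
We may assume $k\leq\lambda/2$. Let $\gamma$ be smooth and nonincreasing, constant on $(-\infty,-1]$, with $\gamma(w)=(1+w)^{-1/2}$ for $w\geq0$. The function $\Gamma=\gamma+2w\gamma'$ equals $(1+w)^{-3/2}$ for $w\geq0$ and is at least $1$ for $w\leq0$. In particular $|\gamma'''|\lesssim\Gamma$.

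Take $w=W/k^{2}$ and $Z=\gamma(w)\nabla V$. With $B=\|\nabla^{2}V\|_{L^{\infty}}$ we have $(\partial_iZ_j)\leq h\,\mathrm{Id}$, where $h=-k^{-2}\gamma'(w)|\nabla V|^{2}+B\gamma(w)$. So \eqref{mor} and \eqref{ener} give
\[
\int\Gamma(w)|\nabla V|^{2}e^{2}\leq\int\big(2B\gamma(w)W+\Delta h-\tfrac12\Delta\dv Z\big)e^{2}.
\]
Here $\gamma(w)W\leq k\lambda$. Moreover $|\nabla V|\lesssim\lambda$ on the support of $\gamma'(w)$, so that
\[
|\Delta h|+|\Delta\dv Z|\lesssim k^{-6}|\gamma'''(w)||\nabla V|^{4}+k^{-4}\lambda^{2}+1\lesssim K^{-6}\Gamma(w)|\nabla V|^{2}+\lambda.
\]
For $K$ large we deduce $\int\Gamma(w)|\nabla V|^{2}e^{2}\lesssim k\lambda$. On $\{W\leq k^{2}\}$ we have $\Gamma(w)\gtrsim1$ and $|x|\gtrsim\lambda$, hence $|\nabla V|\gtrsim\lambda$ by Assumption \ref{A3}. This proves \eqref{layer}.

\smallskip
\noindent\emph{Step 2: decomposition.} Let $\theta:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[4,\infty)$. For $k\geq k_0$ set $\theta_k=\theta(W/k^{2})$, $v_k=\theta_ke$ and $\mu=k/\lambda$. Since $k^{3}\geq\lambda$,
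\[
|\nabla\theta_k|\lesssim\lambda/k^{2}\leq k,\qquad|\Delta\theta_k|\lesssim\lambda/k\leq k^{2}.
\]
By \eqref{layer} and \eqref{ener} with $h=\theta_{2k}$, we have $\int_{W\leq4k^{2}}|\nabla e|^{2}\lesssim k^{2}\mu$. As $Lv_k=-2\nabla\theta_k\cdot\nabla e-e\Delta\theta_k$, it follows that
\begin{equation}\label{quasi}
\|v_k\|_{L^{2}}+k^{-1}\|\nabla v_k\|_{L^{2}}+\mu\|Lv_k\|_{L^{2}}\lesssim\mu^{\frac12}.
\end{equation}
Now $e=v_{k_0}+\sum_k(v_{2k}-v_k)$, where $k$ takes the $O(\log\lambda)$ values $2^{j}k_0<\lambda$, $j\geq0$. By \eqref{quasi} and the Gagliardo--Nirenberg inequality,
\[
\|v_{k_0}\|_{L^{q_*}}\lesssim k_0^{\frac d{d+3}}(k_0/\lambda)^{\frac12}\sim\lambda^{-\frac1{d+3}}.
\]
It remains to show that $u=v_{2k}-v_k$ satisfies $\|u\|_{L^{q_*}}\lesssim\lambda^{-\frac1{d+3}}\log\lambda$. This function is supported in $\A=\{k^{2}\leq W\leq16k^{2}\}$. Put $\tau=c_0\mu$, with $c_0>0$ small.

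\smallskip
\noindent\emph{Step 3: a kernel bound.} For $0<T\leq\tau$, let $P_T={\bf 1}_{\A}\int_{T/2}^{T}\e^{-itL}\dd t\,{\bf 1}_{\A}$. We claim that
\begin{equation}\label{kernel}
\|P_T\|_{L^{1}\to L^{\infty}}\lesssim T^{-\frac d2}\nu^{-1}\log\lambda,\qquad\text{where }\nu=k/\sqrt T.
\end{equation}
This is clear if $T\leq1/\nu$. Otherwise $\nu\geq\max(1/T,k)$. Fix $x\in\A$ and $y$, and set $\xi(t)=\nabla_xS$, $\Phi(t)=\lambda^{2}t+S$ and $\beta(t)=(T/t)^{d/2}a$. On $[T/2,T]$ we have $|\beta|\lesssim1$, and $|\beta'|\lesssim\nu+|\xi|$ by \eqref{transp}. By \eqref{HJ}, $\xi'=-2(\nabla_x^{2}S)\xi-\nabla V(x)$. Since $|\nabla V(x)|\lesssim\lambda\leq c_0k/T$, we get
\[
\Phi'=W(x)-|\xi|^{2},\qquad\Phi''=\frac{2|\xi|^{2}}t\big(1+O(t^{2})\big)+O\Big(\frac{c_0k|\xi|}T\Big).
\]
Write $\e^{i\Phi}=(\nu+i\Phi')^{-1}(\nu+\partial_t)\e^{i\Phi}$ and integrate by parts:
\[
\Big|\int_{T/2}^{T}\beta\,\e^{i\Phi}\dd t\Big|\lesssim\frac1\nu+\int_{T/2}^{T}\Big(\frac{\nu+|\xi|}{\nu+|\Phi'|}+\frac{|\Phi''|}{(\nu+|\Phi'|)^{2}}\Big)\dd t.
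\]

$\bullet$ Where $|\Phi'|\geq W(x)/2$, we have $|\Phi'|\gtrsim k^{2}+|\xi|^{2}\gtrsim T|\Phi''|$. The integrand is $O(\nu/k^{2})$, and this set contributes $O(T\nu/k^{2})=O(1/\nu)$.

$\bullet$ Where $|\Phi'|<W(x)/2$, we have $|\xi|\sim k$, and $\Phi''\sim\nu^{2}$ if $c_0$ is small. This set is an interval, because $\Phi'$ increases whenever it lies in this range. The integrand is $O(\nu/(\nu+|\Phi'|))$. Taking $\Phi'$ as the variable, we find a contribution $O(\nu^{-1}\log\lambda)$.

This proves \eqref{kernel}.

\smallskip
\noindent\emph{Step 4: conclusion.} We interpolate \eqref{kernel} with $\|P_T\|_{L^{2}\to L^{2}}\leq T$. Since $1-\frac2{q_*}=\frac2{d+3}$, this gives $\|P_T\|_{L^{q_*'}\to L^{q_*}}\lesssim(T/k)^{\frac2{d+3}}\log\lambda$. Summing over $T=2^{-j}\rho$, $j\geq0$, and adding the adjoint, we obtain
\[
\Big\|{\bf 1}_{\A}\int_{-\rho}^{\rho}\e^{-itL}\dd t\,{\bf 1}_{\A}\Big\|_{L^{q_*'}\to L^{q_*}}\lesssim\lambda^{-\frac2{d+3}}\log\lambda,\qquad0<\rho\leq\tau.
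\]
Let $Q_r=\int_0^{r}\e^{-itL}\dd t$. Then $Q_rQ_r^{*}=\int_0^{r}\int_{-\rho}^{\rho}\e^{-itL}\dd t\dd\rho$, and therefore
\[
\|{\bf 1}_{\A}Q_r\|_{L^{2}\to L^{q_*}}\lesssim\tau^{\frac12}\lambda^{-\frac1{d+3}}\log\lambda,\qquad0<r\leq\tau.
\]
Finally, integrating $u=\e^{-irL}u+iQ_rLu$ over $[0,\tau]$ gives $\tau u=Q_\tau u+i\int_0^{\tau}Q_rLu\dd r$. As $u={\bf 1}_{\A}u$, we conclude that
\[
\|u\|_{L^{q_*}}\lesssim\big(\tau^{-\frac12}\|u\|_{L^{2}}+\tau^{\frac12}\|Lu\|_{L^{2}}\big)\lambda^{-\frac1{d+3}}\log\lambda.
\]
The bracket is bounded, by \eqref{quasi}. \qed

\section{Proof of Proposition \ref{counter}}\label{appB}

We place harmonic wells at infinity. Their depths are chosen by Wegner's averaging argument \cite{Weg}, in such a way that the ground state of each well is close to a true eigenfunction.

\smallskip
\noindent\emph{The potential.} For $j\geq1$ let $R_j=4^{j}$ and $\eps_j=\e^{-R_j}$, and choose $x_j\in\R^{d}$ with $|x_j|=R_j$. Let $\psi\in\mathcal{C}_0^{\infty}(B(0,1))$ take values in $[0,1]$ and equal $1$ on $B(0,\frac12)$. Put $\psi_{j,m}(x)=\psi(m(x-x_j)/R_j)$. For parameters $a_j\in[0,1]$ define
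\[
V(x)=|x|^{2}+\sum_{j\geq1}\Big(\big(R_j^{2}+|x-x_j|^{2}-|x|^{2}\big)\psi_{j,2}(x)+a_j\psi_{j,8}(x)\Big).
\]
The terms of the sum have disjoint supports, $V\geq\frac49|x|^{2}$, and Assumption \ref{A1} holds. Let $G(y)=\pi^{-d/4}\e^{-|y|^{2}/2}$, $G_j=G(\cdot-x_j)$ and $E_j=R_j^{2}+d+a_j$. From now on $j$ is large. Then $\|(H-E_j)G_j\|_{L^{2}}\leq\eps_j$, so the spectral projector $\Pi_j$ of $H$ on $[E_j-\eps_j,E_j+\eps_j]$ is not zero.

Let $a_j$ vary, the other parameters being fixed. The eigenvalues $\mu_n$ and an orthonormal basis of eigenfunctions $u_n$ can be chosen analytic in $a_j$ \cite[Theorem VII.3.9]{Kato}, and
\[
\partial_{a_j}(E_j-\mu_n)=\int(1-\psi_{j,8})|u_n|^{2}\in[0,1].
\]
By the min-max principle, only $O(R_j^{2d})$ branches ever satisfy $|E_j-\mu_n|\leq\eps_j$. Each of them contributes at most $2\eps_j$ to the following integral, so that
\[
\int_0^{1}\tr\big((1-\psi_{j,8})\Pi_j\big)\dd a_j\lesssim\eps_jR_j^{2d}.
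\]
The trace is an upper semicontinuous function of $(a_i)\in[0,1]^{\N}$, hence it is measurable. By Fubini's theorem, $\sum_j\eps_j^{-1/2}\tr((1-\psi_{j,8})\Pi_j)$ is finite for almost every sequence $(a_i)$. We fix such a sequence, and choose $n_j$ with $\Pi_je_{n_j}=e_{n_j}$. Then
\begin{equation}\label{conc}
\int(1-\psi_{j,8})|e_{n_j}|^{2}\lesssim\eps_j^{1/2}.
\end{equation}

\smallskip
\noindent\emph{The eigenfunctions.} Let $w_j=\psi_{j,4}e_{n_j}$. Since $\psi_{j,4}=1$ on the support of $\psi_{j,8}$, \eqref{conc} gives $\|e_{n_j}-w_j\|_{L^{2}}^{2}\lesssim\eps_j^{1/2}$ and
\[
\big((H-\lambda_{n_j}^{2})w_j,w_j\big)_{L^{2}}=\int|\nabla\psi_{j,4}|^{2}|e_{n_j}|^{2}\lesssim\eps_j^{1/2}.
\]
On the support of $w_j$ we have $V-\lambda_{n_j}^{2}=|x-x_j|^{2}-d-a_j(1-\psi_{j,8})+O(\eps_j)$. Using \eqref{conc} again,
\[
\big((-\Delta+|x-x_j|^{2}-d)w_j,w_j\big)_{L^{2}}\lesssim\eps_j^{1/2}.
\]
By the spectral gap of the harmonic oscillator, there are $c_j\in\C$ with $|c_j|=1$ and $\|c_je_{n_j}-G_j\|_{L^{2}}\lesssim\eps_j^{1/4}$. The gradient of this difference is $O(R_j)$ in $L^{2}$, so the Gagliardo--Nirenberg inequality gives
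\begin{equation}\label{close}
\|c_je_{n_j}-G_j\|_{L^{3}}\lesssim4^{-j}.
\end{equation}

\smallskip
\noindent\emph{The datum.} Let $f=\sum_jc_je_{n_j}$. As $\lambda_{n_j}\sim4^{j}$, it belongs to $\H^{\s}$ for all $\s<0$. Almost surely $g_{n_j}=O(2^{j})$, and $g_{n_j}\to1$ along a subsequence. Suppose that, for such an $\om$, $z+v$ is a solution with $v\in X^{s}_{T}$ and $s\geq0$. Set
\[
(z_j,v_j)(t,y)=\e^{it\lambda_{n_j}^{2}}(z,v)(t,x_j+y).
\]
The pair $(\frac{12}d,3)$ is admissible, so $v\in L^{3}([0,T]\times\R^{d})$ and $v_j\to0$ in $L^{3}_{\rm loc}$. By \eqref{close}, $z$ differs from $\sum_jg_{n_j}\e^{-it\lambda_{n_j}^{2}}G_j$ by an element of $L^{3}([0,T]\times\R^{d})$. Hence $z_j\to G$ in $L^{3}_{\rm loc}$ along the subsequence. Now
\[
i\partial_tv_j+\Delta v_j-\big(V(x_j+y)-\lambda_{n_j}^{2}\big)v_j=\pm|z_j+v_j|^{2}(z_j+v_j),
\]
and $V(x_j+y)-\lambda_{n_j}^{2}$ is locally bounded, uniformly in $j$. In the limit we obtain $0=\pm G^{3}$, which is absurd. \qed

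\begin{rema}\label{remB}
Let $d=1$, $V=x^{2}$ and $\lambda_n^{2}=2n-1$. The series $f=\sum_{n=2^{j}}\lambda_n^{1/2}e_n$ belongs to $\H^{\s}$ for all $\s<-\frac12$. Take $\zeta\in\mathcal{C}_0^{\infty}(0,T)$ with integral $1$. Almost surely, as $n=2^{j}\to\infty$,
\[
\int\zeta(t)\,\e^{it\lambda_n^{2}}z(t)\dd t=g_n\lambda_n^{1/2}e_n+o(1)\quad\text{in }L^{2}(\R).
\]
The classical asymptotics of the Hermite functions give $\|e_n\|_{L^{2}(-1,1)}\sim\lambda_n^{-1/2}$, so this expression almost surely does not tend to $0$ in $L^{2}(-1,1)$. By the Riemann--Lebesgue lemma, $z\notin L^{2}_{\rm loc}$. Thus no element of $z+X^{0}_{T}$ lies in $L^{3}_{\rm loc}$, which justifies the last claim of Remark \ref{rem1d}.
\end{rema}

\end{document}
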